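\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ENP}{\mathsf{E}^{\mathsf{NP}}}
\newcommand{\NTIME}{\mathsf{NTIME}}
\newcommand{\problem}[1]{\textsl{#1}}

\title{Variable elimination as a short route to the barrier\\ for SETH-hardness proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Strong Exponential Time Hypothesis (SETH) was the starting point of many
conditional lower bounds, yet it gave no bound $\lambda^n$ with an explicit
$\lambda>1$ for Hamiltonian Path, Graph Coloring, or Set Cover. Belova, Golovnev,
Kulikov, Mihajlin, and Sharipov showed that a fine-grained reduction giving such a
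bound, for any of nineteen problems, implies a circuit lower bound: a super-linear
one for Boolean series-parallel circuits, or arbitrarily large polynomial ones for
arithmetic circuits.

We give a two-page proof of their theorem that uses neither the reduction nor the
target problem. The pair of alternatives is established directly, so all nineteen
cases follow at once. The proof does not rely on the recent refutations of the
Exponential Time Hypothesis.

Our tool is a polynomial expressing that several partial assignments agree. If it
has small circuits, then a nondeterministic algorithm can cheaply sum out a constant
fraction of a sparse formula. Constantly many such steps count the satisfying
assignments.
\end{abstract}

\section{Introduction}
This paper gives a short proof of the barrier of Belova et al.~\cite{BGKMS23} for
reductions from satisfiability, and shows along the way that the hardness premise of
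their theorem can be dropped.

\subsection{Background}
SETH~\cite{IP01,IPZ01} says that no single $\eps>0$ allows \problem{$k$-SAT} to be
solved in time $2^{(1-\eps)n}$ for all~$k$. A problem is called
\emph{$\lambda^n$-SETH-hard} if fine-grained reductions turn any algorithm for it
running in time $\lambda^{(1-\eps)n}$ into algorithms for \problem{$k$-SAT} running
in time $2^{(1-\delta)n}$, where $\delta>0$ does not depend on~$k$. The formal
definition is in~\cite{BGKMS23}; its details will not matter here.

\paragraph{Barriers for hardness proofs.}
Carmosino et al.~\cite{CGIMPS16} introduced a nondeterministic version of SETH,
called NSETH. They showed that certain reductions would refute it and, building
on~\cite{JMV15}, that refuting it yields a Boolean circuit lower bound. Belova et
al.\ reached many more problems by allowing a second, arithmetic, alternative. Their
main theorem is the following.

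\begin{theorem}[{\cite[Theorem~1.1]{BGKMS23}}]\label{thm:barrier}
Suppose that, for some $\lambda>1$, one of
\begin{quote}
\problem{$k$-SAT}, \problem{MAX-$k$-SAT}, \problem{Hamiltonian Path},
\problem{Graph Coloring}, \problem{Set Cover}, \problem{Independent Set},
\problem{Clique}, \problem{Vertex Cover}, \problem{$3$d-Matching}
\end{quote}
is $\lambda^n$-SETH-hard. Then one or both of the following are true:
\begin{itemize}
\item some language in $\ENP$ needs series-parallel Boolean circuits of size
$\omega(n)$;
\item for each $\gamma>1$, some explicit family of integer polynomials of constant
degree needs arithmetic circuits of size $\Omega(t^\gamma)$, where $t$ is the number
of variables.
\end{itemize}
\end{theorem}

Their Theorem~1.2 derives the same conclusion from $\lambda^k$-SETH-hardness of any
of ten parameterized problems. In both theorems the first alternative comes from the
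failure of NSETH.

\subsection{Our Contribution}
We prove the conclusion with no premise, and with hard polynomials that do not depend
on any problem. A tuple of partial assignments is \emph{consistent} if no Boolean
variable receives both values.

\begin{definition}[Consistency polynomials]\label{def:poly}
For $m\ge\Delta\ge4$, let $A$ be the set of partial assignments to $x_1,\dots,x_m$
that fix at most $2m/\Delta$ variables. In the $t=\Delta|A|$ variables $y_{j,a}$,
where $1\le j\le\Delta$ and $a\in A$, define
\[
P_{\Delta,m}=\sum_{(a_1,\dots,a_\Delta)\in A^\Delta\ \mathrm{consistent}}
y_{1,a_1}\,y_{2,a_2}\cdots y_{\Delta,a_\Delta}\,.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Suppose there is a constant $\gamma>1$ such that, for every fixed $\Delta\ge4$, the
polynomials $P_{\Delta,m}$ have arithmetic circuits over $\Z$ of size $O(t^\gamma)$.
Then $\problem{$k$-TAUT}\in\NTIME[2^{\eps n}]$ for all $k$ and all $\eps>0$. In
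particular, NSETH is false.
\end{theorem}

Theorem~\ref{thm:barrier} is an immediate consequence. So are its parameterized
version and the general versions in~\cite[Section~4]{BGKMS23}, since they all have
the same conclusion.

The original proof builds polynomial formulations problem by problem, using kernels,
tree partitions, and a new construction of splitters. It then solves an approximate
circuit minimization problem modulo primes and simulates the given reduction. None of
these steps remains. We quote two results. One is the sparsification
lemma~\cite{IPZ01}, which~\cite{BGKMS23} does not need. The other is the passage from
the failure of NSETH to a Boolean lower bound, which is also quoted there.

\subsection{Proof Overview}
After sparsification, the task is to count the satisfying assignments of a CNF of
length $m=O(n)$ in time $2^{\eps m}$. Group the clauses into $\Delta$ functions of at
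most $2m/\Delta$ variables each. Only the requirement that the functions read
consistent inputs stops us from summing each of them separately.

\paragraph{Splitting the consistency condition.}
A small circuit for $P_{\Delta,m}$ expresses this requirement as a short sum of
products, in which each factor involves only a small fraction of the $\Delta$
functions. Such an identity would split the formula into small independent pieces.
It can be guessed, but checking it on all inputs may take time~$2^m$.

\paragraph{Checking one slice at a time.}
We therefore use the identity only on a slice of the variables that accounts for
about $m/K$ occurrences. Now the check takes time about $2^{m/K}$, and the identity
lets us sum over the slice. Belova et al.\ also verify their circuits at a small
scale, but they branch on all the other variables. The resulting saving depends on the
polynomial, and the hardness premise is what makes it independent of~$k$. We treat
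the other variables exactly as we treated the first slice.

\paragraph{Iterating.}
Summing over a slice fuses the functions that share a factor of the identity, so the
functions get wider. This does no harm: any desired bound on the width after a round
can be met by starting with narrow enough functions. Since there are only $K$ rounds,
we choose the widths backwards, beginning with the last.

\subsection{Related Work}
The closest work is~\cite{BGKMS23}. From it we take the case distinction on
arithmetic circuit size and the idea of guessing and verifying an algebraic shortcut
at a small scale. Guessing arithmetic circuits goes back to Kabanets and
Impagliazzo~\cite{KI04}. Lemma~\ref{lem:depth} is a standard form of depth
reduction~\cite{Hya79,VSBR83,AV08}, combined with
set-multilinearization~\cite{NW97}; we include a proof. Summing out variables from a
product of tables is classical~\cite{Dec99}. What we add is the repeated use of
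depth-reduced circuits at a hierarchy of widths.

Passing from small instances of a tensor to large ones is the theme of Bj\"orklund
et al.~\cite{BKKN25}, who treat three-way tensors. Brand et al.~\cite{BCKLOSW26}
explain why circuits for tensors with many modes should not be expected to compose in
the same way. Our hierarchy of widths gets around this obstacle.

Belova et al.~\cite{BKMRRS24} obtain the arithmetic alternative from the assumption
that \problem{MAX-$k$-SAT} needs co-nondeterministic time $2^{(1-o(1))n}$. Chukhin
et al.~\cite{CKMS24} derive monotone circuit lower bounds from NSETH. Chukhin,
Gajulapalli, Golovnev, and Mihajlin~\cite{CGGM26} prove a different unconditional
dichotomy, between nearly maximal circuit size for $\mathsf{NE}$ and a constant-free
version of $\mathsf{VP}\ne\mathsf{VNP}$.

Finally, recent manuscripts of OpenAI~\cite{Ope26} and Anthropic~\cite{Cla26} refute
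the Exponential Time Hypothesis, and Mazor and Pass~\cite{MP26} announce an
elementary refutation. Each of these implies the first alternative of
Theorem~\ref{thm:barrier} outright, as well as the conclusion of
Theorem~\ref{thm:main}. Our contribution is thus the proof, not the statement.
Super-polynomial arithmetic lower bounds have been announced too; see the account
in~\cite{Raz26}. We use none of these results.

As described by Dias and Lima~\cite{DL26}, the sixty-page proof in~\cite{Ope26} also
recovers the count from instances that split into small groups, and it includes a
recursive contraction of tensor networks. We claim no priority for that general
shape. The difference is that~\cite{Ope26} has to construct the splitting. We never
construct one: either it exists and is guessed, or its absence is the arithmetic
lower bound. We know~\cite{Ope26,Cla26,MP26} only through other papers, and have not
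compared our proof with them line by line.

\subsection{Structure}
Section~\ref{sec:prelim} fixes notation and states the two quoted results.
Section~\ref{sec:split} turns small circuits into an identity for consistency.
Section~\ref{sec:main} derives both theorems from an elimination lemma, which is
proved in Section~\ref{sec:elim}.

\section{Preliminaries}\label{sec:prelim}
We write $[\Delta]=\{1,\dots,\Delta\}$. For a statement $S$, the bracket $[S]$ is $1$
if $S$ holds and $0$ otherwise. The notation $O^*$ hides polynomial factors, and
hidden constants may depend on the fixed parameters $k,K,\Delta,h,\gamma,\eps$. A
nondeterministic algorithm \emph{computes} an object if every branch either rejects or
outputs a correct answer, and at least one branch does not reject.

\subsection{Arithmetic Circuits}
Circuits have gates $+$ and $\times$ of fan-in two. Their leaves are variables or
arbitrary integers, and their size is the number of edges. A family of polynomials of
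constant degree is \emph{explicit} if the coefficients of each member can be listed
in time polynomial in its number $t$ of variables. As in the proof given
in~\cite{BGKMS23}, a family needs size $\Omega(t^\gamma)$ when the bound holds for
infinitely many members. (Families there may skip values of $t$, so one can also pass
to the subfamily of those members.)

For fixed $\Delta$, the family $(P_{\Delta,m})_{m\ge\Delta}$ is explicit. Indeed, its
degree is $\Delta$, the number $t\ge m$ increases strictly with $m$, and the
coefficients are found by inspecting at most $t^\Delta$ tuples. With $H$ the binary
entropy function,
\begin{equation}\label{eq:t}
t=\Delta\sum_{i\le 2m/\Delta}\binom mi2^i\le\Delta\cdot2^{\eta(\Delta)m},
\qquad\text{where }\ \eta(\Delta)=H(2/\Delta)+2/\Delta
\xrightarrow[\Delta\to\infty]{}0\,.
\end{equation}

\subsection{SETH Conjectures}
\problem{$k$-TAUT} is the set of tautologies in $k$-DNF. Deciding it amounts to
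deciding whether a $k$-CNF is unsatisfiable. NSETH says that no single $\eps>0$ gives
$\problem{$k$-TAUT}\in\NTIME[2^{(1-\eps)n}]$ for all~$k$, where $n$ counts the
variables.

\begin{theorem}[{\cite{JMV15}, \cite[Corollary~B.3]{CGIMPS16}}]\label{thm:nseth}
The failure of NSETH implies that some language in $\ENP$ needs series-parallel
Boolean circuits of size $\omega(n)$.
\end{theorem}

\begin{theorem}[Sparsification lemma~\cite{IPZ01}]\label{thm:sparse}
For all $k$ and $\eps>0$ there is an integer $C$ such that any $k$-CNF on $n$
variables can be rewritten, in time $O^*(2^{\eps n})$, as a disjunction of at most
$2^{\eps n}$ many $k$-CNFs on the same variables with at most $Cn$ clauses each.
\end{theorem}

\section{Splitting the Consistency Polynomial}\label{sec:split}
Let the variables be divided into groups numbered $1,\dots,\Delta$. A polynomial is
\emph{set-multilinear on $I\subseteq[\Delta]$} if each of its monomials consists of
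exactly one variable from each group in~$I$.

\begin{lemma}\label{lem:depth}
Fix positive integers $\Delta$ and $h$. Let $P$ be set-multilinear on
$I\subseteq[\Delta]$ and have a circuit of size at most $s$, where $s\ge1$. Then $P$
is a sum of $O(s^{|I|/h})$ products $\prod_{G\in\pi}P_G$. In each product, $\pi$ is a
partition of $I$ into sets of size less than $2h$, and $P_G$ is an integer polynomial
that is set-multilinear on~$G$.
\end{lemma}

\begin{proof}
We use induction on $|I|$. If $|I|<2h$, then $P$ itself is such a product. Assume
$|I|\ge2h$.

For each gate $v$ and each $J\subseteq I$, compute the part $v_J$ of $v$ that is
set-multilinear on $J$, by the rules $(u+w)_J=u_J+w_J$ and
$(uw)_J=\sum_{J'\subseteq J}u_{J'}w_{J\setminus J'}$. This gives a circuit of size
$O(s)$ for $P$ in which every gate has a \emph{type} $J\subseteq I$. The children of
a sum have its type. The children of a product have disjoint types whose union is its
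type. A variable from group $j$ has type $\{j\}$, a nonzero constant has type
$\emptyset$, and the constant $0$ may have any type.

Call a gate of type $J$ \emph{medium} if $h\le|J|<2h$, and \emph{large} if
$|J|\ge2h$. Replace the medium gates by $0$, one at a time. At the end every large
gate computes $0$, because a large leaf is $0$, a large sum has large children, and a
large product has a medium or large child. The output is large, so $P$ is the sum of
the $O(s)$ amounts by which the output decreased.

Consider one replacement, of a gate of type $G$ that currently computes~$g$. Put a
new variable $z$ of type $G$ in its place. By induction on the gates, the types of
the factors of any monomial are disjoint and their union is the type of the gate.
Hence the output is $zQ+Q'$, where $Q$ and $Q'$ do not contain $z$ and are
set-multilinear on $I\setminus G$ and on $I$, respectively. The replacement therefore
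decreases the output by $gQ$, and $g$ is set-multilinear on $G$. Setting $z=1$ and
all variables of the groups in $G$ to $0$ gives a circuit of size $O(s)$ for~$Q$. By
the induction hypothesis, $Q$ is a sum of $O(s^{|I|/h-1})$ products. Multiplying them
by $g$ and adding over all replacements proves the lemma.
\end{proof}

For a tuple $a=(a_1,\dots,a_\Delta)$ and $G\subseteq[\Delta]$, write
$a_G=(a_j)_{j\in G}$.

\begin{corollary}\label{cor:split}
Under the assumption of Theorem~\ref{thm:main}, for every $\eps>0$ there is a
$\Delta$ with the following property. For all large $m$ there are $R\le2^{\eps m}$
partitions $\pi_1,\dots,\pi_R$ of $[\Delta]$ into sets of size at most $\eps\Delta/2$,
and integer-valued functions $c_{r,G}$, such that for all $a\in A^\Delta$,
\begin{equation}\label{eq:split}
[a\text{ is consistent}]=\sum_{r=1}^R\ \prod_{G\in\pi_r}c_{r,G}(a_G)\,.
\end{equation}
\end{corollary}

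\begin{proof}
Fix an integer $q\ge4/\eps$. By~\eqref{eq:t}, we can choose $h$ so that
$\Delta=qh\ge4$ satisfies $\gamma q\,\eta(\Delta)<\eps$. Apply Lemma~\ref{lem:depth}
to $P_{\Delta,m}$, with group $j$ consisting of the variables $y_{j,\cdot}$. The sets
have size less than $2h\le\eps\Delta/2$. The number of products is
$O(t^{\gamma q})=O(2^{\gamma q\eta(\Delta)m})$, which is at most $2^{\eps m}$ for
large~$m$. Comparing the coefficients of $y_{1,a_1}\cdots y_{\Delta,a_\Delta}$
gives~\eqref{eq:split}.
\end{proof}

\section{Main Results}\label{sec:main}
Fix $m$, and from now on do all arithmetic modulo $2^{m+1}$. A \emph{system} is a
list of at most $m$ functions $f_j\colon\{0,1\}^{V_j}\to\Z/2^{m+1}\Z$, each given by
its table, where $V_j\subseteq\{x_1,\dots,x_m\}$. Its \emph{length} is $\sum_j|V_j|$
and its \emph{width} is $\max_j|V_j|$. Its \emph{value} is the sum of $\prod_jf_j$
over all assignments to $\bigcup_jV_j$. The next lemma, proved in
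Section~\ref{sec:elim}, shortens a system at the cost of widening it.

\begin{lemma}[Elimination]\label{lem:elim}
Under the assumption of Theorem~\ref{thm:main}, for every integer $K\ge1$ and every
$\eps>0$ there is a $\sigma>0$ such that the following holds for all large~$m$. Given
a system of length $L\le m$ and width at most $\sigma m$, one can compute in
nondeterministic time $O^*(2^{m/K+2\eps m})$ a list of at most $2^{\eps m}$ systems,
each of length at most $\max(L-m/K,0)$ and width at most $\eps m$, whose values add
up to the value of the given system.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $k$ and $K$. We first decide satisfiability of a $k$-CNF with at most $m$
occurrences of literals, for large~$m$. We may assume that no clause is empty. The
clauses then form a system of length at most $m$ and width at most~$k$. The formula
has at most $2^m$ satisfying assignments, so it is unsatisfiable exactly when the
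value of the system is~$0$.

Put $\eps_K=1/K^2$. For $i=K,\dots,1$, let $\eps_{i-1}$ be the minimum of $\eps_i$
and the $\sigma$ that Lemma~\ref{lem:elim} provides for $K$ and $\eps_i$. These are
positive constants, so $k\le\eps_0m$ for large~$m$. In round $i=1,\dots,K$, apply the
lemma with $\eps_i$ to every current system. After round $i$ there are at most
$2^{im/K^2}\le2^{m/K}$ systems, each of width at most $\eps_im$ and length at most
$(1-i/K)m$, and the sum of their values is unchanged. After round $K$ all functions
are constants, and we compute this sum directly. The total nondeterministic time is
\[
O^*\bigl(2^{m/K}\cdot2^{m/K+2m/K^2}\bigr)=O^*\bigl(2^{4m/K}\bigr)\,.
\]

Now take any $k$-CNF on $n$ variables and any $\eps>0$. Apply
Theorem~\ref{thm:sparse}, and run the above algorithm on each resulting formula with
$m=kCn$ and $K\ge4kC/\eps$. Accept if all the formulas are unsatisfiable. This takes
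nondeterministic time $O^*(2^{2\eps n})$, and $\eps$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
If the assumption of Theorem~\ref{thm:main} holds, then NSETH is false, and
Theorem~\ref{thm:nseth} gives the first alternative. Otherwise, for every $\gamma>1$
there is a $\Delta$ such that $P_{\Delta,m}$ needs circuits of size at least
$t^\gamma$ for infinitely many~$m$. This family is explicit and has degree $\Delta$,
which gives the second alternative.
\end{proof}

\section{Variable Elimination}\label{sec:elim}
\begin{proof}[Proof of Lemma~\ref{lem:elim}]
Take $\Delta$ from Corollary~\ref{cor:split}, and let $\sigma=1/\Delta$.

\begin{description}
\item[Grouping.]
While there are two functions with at most $m/\Delta$ variables each, replace them by
their product. This preserves the value, does not increase the length, and keeps the
width at most $2m/\Delta$. At the end, at most one function has at most $m/\Delta$
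variables. Fewer than $\Delta$ functions have more, since the length is at most~$m$.
After adding copies of the constant $1$, we have exactly $\Delta$ functions
$f_1,\dots,f_\Delta$, on sets $V_1,\dots,V_\Delta$.

\item[Slice.]
Build a set $X\subseteq\bigcup_jV_j$ by adding one variable at a time, and write
$X_j=V_j\cap X$. Stop when $\sum_j|X_j|\ge m/K$ or no variable is left. Each step
adds at most $\Delta$ to this sum, so
\[
\sum_j|X_j|\le m/K+\Delta
\qquad\text{and}\qquad
\sum_j|V_j\setminus X|\le\max(L-m/K,0)\,.
\]
Below, $a_j$ ranges over $\{0,1\}^{X_j}$, which is a subset of $A$ because
$|X_j|\le2m/\Delta$.

\item[Guess.]
Guess $R\le2^{\eps m}$ partitions $\pi_r$ of $[\Delta]$ into sets of size at most
$\eps\Delta/2$. For each $G\in\pi_r$, guess a table
$c_{r,G}\colon\prod_{j\in G}\{0,1\}^{X_j}\to\Z/2^{m+1}\Z$. Check~\eqref{eq:split}
modulo $2^{m+1}$ for every $a\in\prod_{j=1}^\Delta\{0,1\}^{X_j}$, and reject if it
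fails. By Corollary~\ref{cor:split}, some guess passes.

\item[Output.]
For each $r$, output the system $(F_{r,G})_{G\in\pi_r}$, where $F_{r,G}$ is the
following function of the variables in $\bigcup_{j\in G}V_j\setminus X$:
\[
F_{r,G}(z)=\sum_{a_G}c_{r,G}(a_G)\prod_{j\in G}f_j(a_j,z)\,.
\]
Here and below, each function reads only its own variables.

\item[Correctness.]
Assignments to $X=\bigcup_jX_j$ correspond bijectively to consistent tuples~$a$. So
for every assignment $z$ to $\bigcup_jV_j\setminus X$, the identity that we checked
gives
\[
\sum_{x\in\{0,1\}^X}\ \prod_{j=1}^\Delta f_j(x,z)
=\sum_a[a\text{ is consistent}]\prod_{j=1}^\Delta f_j(a_j,z)
=\sum_{r=1}^R\ \prod_{G\in\pi_r}F_{r,G}(z)\,.
\]
Summing over $z$ shows that the values of the new systems add up to the value of the
given one. Each new system has length at most $\sum_j|V_j\setminus X|$. Its width is
at most $\eps m$, because every $G$ satisfies
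\[
\sum_{j\in G}|V_j|\le\frac{\eps\Delta}2\cdot\frac{2m}\Delta=\eps m\,.
\]

\item[Complexity.]
By the last inequality, each table $f_j$, $c_{r,G}$, or $F_{r,G}$ can be computed or
guessed in time $O^*(2^{\eps m})$. There are $O^*(2^{\eps m})$ tables. The check
involves at most $2^{m/K+\Delta}$ tuples and takes time $O^*(2^{\eps m})$ for each.
The total is $O^*(2^{m/K+2\eps m})$.\qedhere
\end{description}
\end{proof}

\end{document}
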